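\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title[Gentle two-cycle algebras]{A short proof of the derived equivalence
classification of gentle two-cycle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
Bobi\'nski finished the derived equivalence classification of gentle two-cycle
algebras by proving a conjecture of Bobi\'nski and Malicki. We prove this
conjecture using only two-sided tilting complexes and linear algebra.
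\end{abstract}

\maketitle

\section*{Introduction and the main result}

We work over an algebraically closed field $k$ of arbitrary characteristic.
Algebras and modules are finite-dimensional, modules are right modules, and
functors are $k$-linear. Paths are composed like maps, from right to left. We
write $[i,j]$ for $\{l\in\bbZ : i\le l\le j\}$ and $\bbZ_n$ for $\bbZ/n\bbZ$; in
particular $\bbZ_0=\bbZ$.

A connected gentle algebra~\cite{AS} is called two-cycle if its quiver has one
more arrow than it has vertices. For gentle algebras with fewer cycles, the
invariant of Avella-Alaminos and Geiss~\cite{AAG} decides derived equivalence.
For two-cycle algebras it does not, and the classification is given by the
following three families.

Let $p\ge1$ and $r\in[0,p-1]$. The algebra $\Lambda_0(p,r)$ has vertices
$0,\dots,p$, arrows
\[
\alpha_i\colon i\to i-1\quad(i\in[1,p]),\qquad \beta,\gamma\colon 0\to p,
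\]
and relations $\alpha_p\beta$, $\gamma\alpha_1$ and $\alpha_i\alpha_{i+1}$,
$i\in[1,r]$. For $p\ge2$, the algebra $\Lambda_0(p,-1)$ has the same vertices,
arrows
\[
\alpha_i\colon i\to i-1\quad(i\in[1,p-1]),\qquad \beta\colon p-1\to0,\qquad
\gamma,\delta\colon p\to p-1,
\]
and relations $\alpha_{p-1}\gamma$ and $\beta\delta$.

In the other two families $p_1,p_2\ge1$, $p_3,p_4\ge0$ and $r_i\in[0,p_i-1]$,
and a path of length zero identifies its ends. The quiver of
$\Lambda_1(p_1,p_2,p_3,p_4,r_1)$ is glued from four paths
\begin{gather*}
\alpha_1\cdots\alpha_{p_1}\colon a\to b,\qquad
\beta_1\cdots\beta_{p_2}\colon b\to a,\\
\gamma_1\cdots\gamma_{p_3}\colon b\to c,\qquad
\delta_1\cdots\delta_{p_4}\colon a\to c.
\end{gather*}
The relations are $\alpha_{p_1}\beta_1$, $\beta_{p_2}\alpha_1$,
$\alpha_i\alpha_{i+1}$ for $i\in[p_1-r_1,p_1-1]$, and $\beta_i\beta_{i+1}$ for
$i\in[1,p_2-1]$. We require $p_2+p_3\ge2$, $p_4+r_1\ge1$, and
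\begin{equation}\tag{a}
p_3>p_4,\quad\text{or}\quad p_3=p_4\text{ and }p_2>r_1.
\end{equation}
The quiver of $\Lambda_2(p_1,p_2,p_3,r_1,r_2)$ is glued from three paths
\[
\alpha_1\cdots\alpha_{p_1}\colon a\to a,\qquad
\beta_1\cdots\beta_{p_2}\colon b\to b,\qquad
\gamma_1\cdots\gamma_{p_3}\colon b\to a.
\]
The relations are $\alpha_{p_1}\alpha_1$, $\beta_{p_2}\beta_1$,
$\alpha_i\alpha_{i+1}$ for $i\in[p_1-r_1,p_1-1]$, and $\beta_i\beta_{i+1}$ for
$i\in[p_2-r_2,p_2-1]$. We require $p_3+r_1+r_2\ge1$, and
\begin{equation}\tag{b}
p_1>p_2,\quad\text{or}\quad p_1=p_2\text{ and }r_1\ge r_2.
\end{equation}
Conditions (a) and (b) come from \cite[Theorem~1]{BM}. The arXiv version
of~\cite{Bo} does not repeat them, but without them the list has repetitions
\cite[Section~1]{BM}.

\begin{theorem}[Bobi\'nski~\cite{Bo}]\label{main}
Every gentle two-cycle algebra is derived equivalent to exactly one algebra of
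the above list.
\end{theorem}

As in~\cite{Bo}, the starting point is the earlier work of Bobi\'nski and Malicki
\cite[Theorems~1 and~2, Section~3]{BM} (see also~\cite{AA}), from which we quote
the following facts.
\begin{enumerate}
\item Every gentle two-cycle algebra is derived equivalent to at least one
algebra of the list.
\item If two different algebras of the list are derived equivalent, then both
belong to the family $\Lambda_0$.
\end{enumerate}
Theorem~\ref{main} is therefore equivalent to the next statement. It was left as
a conjecture in~\cite{BM}, and it is what is proved in~\cite{Bo}.

\begin{theorem}\label{conj}
If $\Lambda_0(p,r)$ and $\Lambda_0(p',r')$ are derived equivalent, then
$(p,r)=(p',r')$.
\end{theorem}

Our purpose is to give an elementary proof of Theorem~\ref{conj}. Apart from
textbook facts, it relies only on Rickard's theorem on two-sided tilting
complexes~\cite{Ri}. The idea is to forget the grading of complexes and to ask
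which cyclic gradings can be put back. For $r\ge0$, an oriented cycle in
$\Lambda_0(p,r)$ gives a family of differential modules with very few morphisms
between them, and these admit a $\bbZ_n$-grading only if $n$ divides $r+1$. A
dimension count and a general position argument show that a derived equivalence
with $\Lambda_0(p',r')$ takes one of them to a module with a
$\bbZ_{r'+1}$-grading. So $r'+1$ divides $r+1$, and symmetry finishes the proof.

There are two sections. Section~\ref{prelim} treats differential modules and
proves two lemmas of linear algebra. Section~\ref{proof} applies them to the
algebras $\Lambda_0(p,r)$.

We know of two earlier routes to Theorem~\ref{conj}. Amiot~\cite{Am} settled the
case $r,r'\le\frac p2-1$ by means of graded triangulations and mapping class
groups (see also Kalck~\cite{Ka} for a partial result). Bobi\'nski~\cite{Bo}
reduced the general case to hers, using Auslander--Reiten theory and one-point
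coextensions. The theorem also follows from the complete derived invariant of
gentle algebras due to Amiot, Plamondon and Schroll~\cite{APS} and to
Opper~\cite{Op}. This rests on the surface model of the derived
category~\cite{OPS} and on the work of Lekili and Polishchuk~\cite{LP} on line
fields. The proof below uses none of these results, and it needs no
classification of indecomposable complexes.

Several of its ideas do have a history. Winspeare~\cite{Wi} studied differential
modules over gentle algebras precisely because they account for closed curves of
nonzero winding number. Encoding a differential by triangular matrices is the
method of Bekkert and Merklen~\cite{BeMe} and of Burban and Drozd~\cite{BD}.
Lemma~\ref{triangles} is an algebraic substitute for the analysis of simple
closed curves on a once-punctured torus in \cite[Section~3]{Am}. Its proof uses
the openness of the set of bricks, which is familiar from Kac's theory of Schur
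roots~\cite{Kac}; for the link between generic modules and simple curves
see~\cite{GLS}.

\section{Preliminaries}\label{prelim}

\subsection{Differential modules}

In this paper a \emph{differential module} over an algebra $\Lambda$ is a pair
$X=(P,d)$, where $P$ is a projective module, $d\in\End P$ and $d^2=0$. A chain
map $X\to X'=(P',d')$ is a homomorphism $f\colon P\to P'$ with $d'f=fd$. It is
null-homotopic if $f=d'\eta+\eta d$ for some homomorphism $\eta$. The homotopy
category $\calK(\Lambda)$ is triangulated, with the usual mapping cones and with
shift $\Sigma X=(P,-d)$ (see for instance~\cite{RZ,Wi}). We put
\[
h(X,X'):=\dim\Hom_{\calK(\Lambda)}(X,X').
\]
Define $\partial_\pm f:=d'f\pm fd$ for $f\in\Hom(P,P')$. The chain maps form
$\Ker\partial_-$ and the null-homotopic ones form $\Img\partial_+$, so
\begin{equation}\label{dimension}
h(X,X')=\dim\Ker\partial_-+\dim\Ker\partial_+-\dim\Hom(P,P').
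\end{equation}
Replacing $X'$ by $\Sigma X'$ interchanges the two kernels. Hence
$h(X,X')=h(X,\Sigma X')$.

We say that $X=(P,d)$ is
\begin{itemize}
\item \emph{minimal}, if $dP\subseteq\rad P$;
\item \emph{$n$-gradable}, if there is a decomposition of modules
$P=\bigoplus_{j\in\bbZ_n}P^j$ with $dP^j\subseteq P^{j+1}$;
\item \emph{even}, if $P\cong Q\oplus Q$ for some module $Q$.
\end{itemize}
Null-homotopic maps between minimal differential modules vanish modulo the
radical. Thus a homotopy equivalence between them is an isomorphism.

\begin{lemma}\label{minimal}
Every differential module $X$ has a minimal direct summand $X^{\min}$ which is
homotopy equivalent to $X$. If $X$ is $n$-gradable or even, then so is
$X^{\min}$.
\end{lemma}

\begin{proof}
Fix a $\bbZ_n$-grading of $X=(P,d)$; for $n=1$ this is no restriction. If $X$ is
not minimal, then $d$ is split injective on an indecomposable summand $Q$ of some
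$P^j$. Choose $\rho\colon P\to Q$ which vanishes on $P^i$ for $i\ne j+1$ and
satisfies $\rho d|_Q=1$. Then
\[
P=(Q\oplus dQ)\oplus(\Ker\rho\cap\Ker\rho d),
\]
and both summands are graded and stable under $d$. The first one is even, and it
is zero in $\calK(\Lambda)$. Induction and the Krull--Schmidt theorem finish the
proof.
\end{proof}

\begin{proposition}\label{transfer}
Let $\Lambda$ and $\Lambda'$ be derived equivalent algebras of finite global
dimension. There are mutually quasi-inverse equivalences
$F\colon\calK(\Lambda)\to\calK(\Lambda')$ and
$G\colon\calK(\Lambda')\to\calK(\Lambda)$ which commute with $\Sigma$ up to
isomorphism, preserve $n$-gradability and evenness, and increase dimensions by at
most a constant factor.
\end{proposition}

\begin{proof}
By Rickard's theorem \cite[Sections~3 and~4]{Ri}, there are bounded complexes $M$
of $\Lambda$-$\Lambda'$-bimodules and $N$ of $\Lambda'$-$\Lambda$-bimodules such
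that $M\otimes^{\mathbf L}_{\Lambda'}N\cong\Lambda$ and
$N\otimes^{\mathbf L}_{\Lambda}M\cong\Lambda'$ in the derived categories of
bimodules. The bimodule categories have finite global dimension, so we may assume
that the terms of $M$ and $N$ are projective bimodules. Then there is a
quasi-isomorphism $\varphi\colon M\otimes_{\Lambda'}N\to\Lambda$.

Let $s$ act on the $i$-th term of a complex as $(-1)^i$. For $X=(P,d)$ put
\[
FX=X\otimes M:=(P\otimes_\Lambda M,\ d\otimes s+1\otimes d_M),
\]
and put $G:=-\otimes N$. We use the same sign rule for tensor products of
complexes, so that $GFX=X\otimes(M\otimes N)$. A chain map $f$ induces
$f\otimes1$, a homotopy $\eta$ induces $\eta\otimes s$, and $1\otimes s$ is an
isomorphism $F\Sigma X\to\Sigma FX$. If $X$ is $\bbZ_n$-graded, we give
$P^j\otimes M^i$ the degree $i+j$. The claims on evenness and dimension are
clear.

The cone of the natural map $1\otimes\varphi\colon GFX\to X$ is $X\otimes C$,
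where $C$ is the cone of $\varphi$. With the differential $1\otimes d_C$, the
module $P\otimes_\Lambda C$ is a bounded exact complex of projective modules, so
it has a contraction $\eta$ of degree $-1$. If $D$ is the differential of
$X\otimes C$, then $D\eta+\eta D-1$ lowers the degree in $C$, hence is nilpotent.
Thus $X\otimes C$ has a null-homotopic automorphism and is zero in
$\calK(\Lambda)$. This proves $GF\cong1$, and $FG\cong1$ follows in the same way.
\end{proof}

\subsection{Triangular matrices of square zero}

Let $W=W_1\oplus\dots\oplus W_n$ be a vector space, and put
$W_{\ge i}:=W_i\oplus\dots\oplus W_n$. An endomorphism $f$ of $W$ is
\emph{triangular} if it preserves each $W_{\ge i}$. We denote its diagonal part
by $\bar f\in\prod_i\End W_i$.

Let $d$ be triangular with $\bar d=0$ and $d^2=0$. We call $d$ \emph{exact} if
$\Ker d=\Img d$, and we put
\[
L(d):=\{\bar f: f\text{ is triangular and }fd=df\}.
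\]
A \emph{matching basis} for $d$ is a union $B$ of bases $B_i$ of the spaces $W_i$
such that $d$ maps $B\setminus\Ker d$ injectively to $B$. Part (1) of the next
lemma is a well-known normal form (compare~\cite{Ba}).

\begin{lemma}\label{matrices}
\begin{enumerate}
\item After conjugation by a triangular map with diagonal part $1$, the map $d$
has a matching basis. In particular, such maps $d$ form finitely many classes
under triangular conjugation.
\item The codimension of $L(d)$ in $\prod_i\End W_i$ is at most
$\frac12\sum_i(\dim W_i)^2$. The inequality is strict if $d$ is not exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The chain $W_{\ge n}\subseteq\dots\subseteq W_{\ge1}$ is a projective
representation of the linear quiver with $n$ vertices, and its endomorphisms are
the triangular maps. The path algebra is hereditary, so $\Img d$ and $\Ker d$ are
projective, $W\cong\Img d\oplus\Ker d$, and $d$ is given by the inclusion
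$\Img d\to\Ker d$. Since $\bar d=0$, this inclusion is the minimal projective
resolution of its cokernel, which is a direct sum of interval representations.
Generators of the projectives in the resolutions of these summands form a basis
$B$ of $W$, adapted to the chain, such that $d$ maps $B\setminus\Ker d$
injectively to $B$. Now conjugate by the map sending each vector of $B$ to its
first nonzero component.

(2) Conjugation as in (1) does not change $L(d)$, so let $B$ be a matching basis.
Call $u\in B$ a \emph{source} if $du\ne0$, a \emph{target} if $u\in dB$, and
\emph{single} otherwise. Single vectors exist if and only if $d$ is not exact.
For a source $u$ put $u^*:=du$ and $(du)^*:=u$. Define
\[
\kappa(u):=\begin{cases}
j&\text{if $u$ is a source and $u^*\in B_j$},\\
n+1&\text{if $u$ is single},\\
n+1+j&\text{if $u$ is a target and $u^*\in B_j$}.
\end{cases}
\]
Let $E_{u,v}$ send $u$ to $v$ and all other vectors of $B$ to $0$.

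Take $u,v\in B_i$ with $\kappa(u)\le\kappa(v)$. If both are sources or both are
targets, then $E_{u,v}+E_{u^*,v^*}$ is triangular and commutes with $d$.
Otherwise $u$ is not a target and $v$ is not a source, so $E_{u,v}d=0=dE_{u,v}$.
Taking diagonal parts, we find that $L(d)$ contains
\begin{align*}
&E_{u,v}&&\text{if $\kappa(u)<\kappa(v)$, or if $u$ and $v$ are single},\\
&E_{u,v}+E_{u^*,v^*}&&\text{if $\kappa(u)=\kappa(v)\ne n+1$}.
\end{align*}
The distinct elements of this list have disjoint supports. Among the
$\sum_i(\dim W_i)^2$ ordered pairs $(u,v)$ lying in a common $B_i$, each pair of
single vectors contributes one element. The remaining pairs contribute one
element for every two: group $(u,v)$ with $(v,u)$ if $\kappa(u)\ne\kappa(v)$, and
with $(u^*,v^*)$ otherwise. The claim follows.
\end{proof}

\subsection{Pairs of exact triangles}

Let $U=\bigoplus_{i\in\bbZ_3}U_i$ be a graded vector space. An \emph{exact
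triangle} on $U$ is a map $x\colon U\to U$ of degree $1$ with $\Ker x=\Img x$. Its
components are denoted by $x_i\colon U_i\to U_{i+1}$.

\begin{lemma}\label{triangles}
Let $x$ and $y$ be exact triangles on $U$. Assume that every map of degree $0$
commuting with $x$ and $y$ is a scalar. Then either $x_i=y_i=0$ for some $i$, or
all the spaces $U_i$ have even dimension.
\end{lemma}

\begin{proof}
Put $n_i:=\rk x_i$. The three equations $\dim U_i=n_{i-1}+n_i$ determine the
numbers $n_i$, so $\rk y_i=n_i$ as well. Choose a basis $S_i$ of a complement of
$\Ker x_i$ in $U_i$. Then $S_i\cup xS_{i-1}$ is a basis of $U_i$. Doing the same
for $y$, we see that $y$ is conjugate to $x$ under $\Gamma:=\prod_i\GL(U_i)$.

Assume that all $n_i$ are positive. For $g\in\Gamma$ put
\[
y_g:=gxg^{-1},\qquad z_g:=xy_g+y_gx.
\]
As $x^2=y_g^2=0$, the map $z_g$ commutes with $x$ and $y_g$. It has degree $2$,
so $z_g^3$ has degree $0$. Each of the following conditions defines a Zariski
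open subset of $\Gamma$:
\begin{enumerate}
\item[(i)] the only maps of degree $0$ commuting with $x$ and $y_g$ are scalars;
\item[(ii)] $z_g^3\ne0$.
\end{enumerate}
The first subset is nonempty by assumption. For the second one, pick
$u_i\in S_i$ and put $v_{i+1}:=xu_i$. Let $g$ interchange $u_i$ and $v_i$ for each
$i$ and fix the other basis vectors. Then $xv_i=0$ and $y_gv_i=u_{i+1}$, hence
$z_gv_i=v_{i+2}$ and $z_g^3v_i=v_i$.

Since $\Gamma$ is irreducible, some $g$ satisfies both (i) and (ii). For this $g$
the map $z_g^3$ is a nonzero scalar, so $z_g$ maps each $U_i$ bijectively onto
$U_{i+2}$. Therefore $n_0=n_1=n_2$ and $\dim U_i=2n_0$ for all $i$.
\end{proof}

\section{Proof of the main result}\label{proof}

We begin with the differential modules on which a derived equivalence will be
tested. We denote by $e_v$ the idempotent at a vertex $v$, and we identify
$\Hom(e_u\Lambda,e_v\Lambda)$ with $e_v\Lambda e_u$, the span of the paths from
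$u$ to $v$.

\begin{lemma}\label{test}
Let $r\ge0$. Over $\Lambda=\Lambda_0(p,r)$ there are minimal differential modules
$X_\lambda$, $\lambda\in k\setminus\{0\}$, all of the same dimension, with the
following properties.
\begin{enumerate}
\item If $\mu\ne\pm\lambda$, then $h(X_\lambda,X_\mu)=0$.
\item Either $h(X_\lambda,X_\lambda)=1$, or $h(X_\lambda,X_\lambda)=2$ and
$X_\lambda\cong\Sigma X_\lambda$.
\item $X_\lambda$ is not even, and it is $n$-gradable only if $n$ divides $r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m:=r+1$ and $e:=e_1+\dots+e_r+e_p$. The nonzero paths of positive length in
$e\Lambda e=\End(e\Lambda)$ are
\[
\beta\alpha_1,\quad\alpha_{r+1}\cdots\alpha_p,\quad\alpha_r,\ \dots,\ \alpha_2
\]
if $r\ge1$, and $\beta\alpha_1\cdots\alpha_p$ alone if $r=0$. They form an
oriented cycle, and the product of any two of them is zero. So $e\Lambda e$ has a
basis consisting of orthogonal idempotents $\varepsilon_j$ and paths
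$\pi_j=\varepsilon_{j+1}\pi_j\varepsilon_j$, $j\in\bbZ_m$, and its radical has
square zero. Define
\[
X_\lambda:=(e\Lambda,d_\lambda),\qquad
d_\lambda:=\lambda\pi_0+\sum_{j\ne0}\pi_j.
\]
If $f\equiv\sum_ja_j\varepsilon_j$ modulo the radical, then
\[
d_\mu f\pm fd_\lambda=(\mu a_0\pm\lambda a_1)\pi_0
+\sum_{j\ne0}(a_j\pm a_{j+1})\pi_j.
\]
By \eqref{dimension}, $h(X_\lambda,X_\mu)$ is therefore the number of true
statements among $\mu=\lambda$ and $\mu=(-1)^m\lambda$. If $(-1)^m=1$ in $k$, then
$\sum_{j=0}^{m-1}(-1)^j\varepsilon_j$ is an isomorphism
$X_\lambda\to\Sigma X_\lambda$. This proves (1) and (2).

The module $e\Lambda$ is nonzero and has no repeated summands, so $X_\lambda$ is
not even. A $\bbZ_n$-grading is given by orthogonal idempotents
$q_i\in e\Lambda e$, $i\in\bbZ_n$, with sum $e$ and with
$d_\lambda q_i=q_{i+1}d_\lambda$. Modulo the radical we have
$q_i\equiv\sum_{\nu(j)=i}\varepsilon_j$ for some function
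$\nu\colon\bbZ_m\to\bbZ_n$. As the radical has square zero, comparing the
coefficients of $\pi_j$ gives $\nu(j+1)=\nu(j)+1$ for all $j$. Hence $n$ divides
$m$.
\end{proof}

For the next two lemmas let $\Lambda=\Lambda_0(p,r)$ with $r\ne0$. By the
\emph{threads} of $\Lambda$ we mean the paths in the following table, each shown
with the sequence of vertices it visits.
\[
\begin{array}{c|l|l}
r\ge1&\beta\alpha_1&(1,0,p)\\
&\alpha_{r+1}\cdots\alpha_p\gamma&(0,p,p-1,\dots,r)\\
&\alpha_i,\ i\in[2,r]&(i,i-1)\\
&e_i,\ i\in[r+1,p-1]&(i)\\ \hline
r=-1&\beta\gamma&(p,p-1,0)\\
&\alpha_1\cdots\alpha_{p-1}\delta&(p,p-1,\dots,0)\\
&e_i,\ i\in[1,p-2]&(i)
\end{array}
\]
In either case the first two threads are called \emph{long}. Every vertex lies on
exactly two threads. Every nonzero path of positive length is a subpath of
exactly one thread, and two such paths from different threads have product zero.

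Write a projective module as $P=\bigoplus_vV_v\otimes_ke_v\Lambda$ with vector
spaces $V_v$. For a thread $\sigma$ put $V_\sigma:=\bigoplus_{v\in\sigma}V_v$, with
the summands in the order of the table. An endomorphism $f$ of $P$ consists of a
linear map $V_u\to V_v$ for each nonzero path from $u$ to $v$. The maps attached
to the subpaths of $\sigma$ form a triangular endomorphism $f_\sigma$ of
$V_\sigma$. By the above properties of threads, $f\mapsto(f_\sigma)_\sigma$
identifies $\End P$ with the algebra of all families of triangular maps in which
the two diagonal blocks at each vertex agree. These blocks form an element
$\bar f\in\prod_v\End V_v$, and the radical $R$ of $\End P$ is given by
$\bar f=0$.

Let $Y=(P,d)$ and $Y'=(P,d')$ be minimal, that is, $d,d'\in R$. Put
\[
\bar h(Y,Y'):=\dim\{\bar f: f\colon Y\to Y'\text{ is a chain map}\}.
\]
Null-homotopic maps lie in $R$, so $\bar h(Y,Y')\le h(Y,Y')$. We call $Y$ and
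$Y'$ \emph{similar} if for each thread $\sigma$ there is an invertible triangular
map $g_\sigma$ with $d'_\sigma=g_\sigma d_\sigma g_\sigma^{-1}$. The diagonal
blocks of different maps $g_\sigma$ are not required to agree.

\begin{lemma}\label{count}
If $Y$ and $Y'$ are similar and $h(Y,Y')=0$, then every $d_\sigma$ is exact, and
\[
h(Y,Y)=\bar h(Y,Y)+\bar h(Y,\Sigma Y).
\]
\end{lemma}

\begin{proof}
An element $(a_v)$ of $\prod_v\End V_v$ comes from a chain map $Y\to Y'$ if and
only if $(a_v)_{v\in\sigma}\in\bar g_\sigma L(d_\sigma)$ for each thread $\sigma$.
If some $d_\sigma$ is not exact, then by Lemma~\ref{matrices}(2) this amounts to
fewer than
\[
\tfrac12\sum_\sigma\sum_{v\in\sigma}(\dim V_v)^2=\sum_v(\dim V_v)^2
\]
linear conditions. They have a nonzero solution, which contradicts
$\bar h(Y,Y')=0$.

Now let $Z$ be either $Y$ or $Y'$, and form $\partial_\pm$ for the pair $(Y,Z)$.
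Applying $f\mapsto\bar f$ to the two kernels in \eqref{dimension}, we get
\[
h(Y,Z)=\bar h(Y,Z)+\bar h(Y,\Sigma Z)+c(Z),
\]
where
\[
c(Z):=\dim(R\cap\Ker\partial_-)+\dim(R\cap\Ker\partial_+)-\dim\End P.
\]
The linear bijection $(f_\sigma)\mapsto(g_\sigma f_\sigma)$ of $R$ shows that
$c(Y)=c(Y')$. Since $h(Y,\Sigma Y')=h(Y,Y')=0$, we have $c(Y')=0$. Hence
$c(Y)=0$.
\end{proof}

\begin{lemma}\label{grading}
Let $Y=(P,d)$ be minimal. If every $d_\sigma$ is exact and $\bar h(Y,Y)=1$, then
$Y$ is $(r+1)$-gradable or even.
\end{lemma}

\begin{proof}
Exactness on a thread $e_i$ means that $V_i=0$, and we omit these vertices. Each
long thread then has three vertices $(a,b,c)$. They are $(1,0,p)$ and $(0,p,r)$ if
$r\ge1$, and $(p,p-1,0)$ for both threads if $r=-1$. The conjugating maps of
Lemma~\ref{matrices}(1) have diagonal part $1$, so together they form an
automorphism of $P$. We may thus assume that each $d_\sigma$ has a matching basis.

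Consider a long thread $\sigma$, and denote the blocks of $d_\sigma$ by
\[
A\colon V_a\to V_b,\qquad B\colon V_b\to V_c,\qquad C\colon V_a\to V_c.
\]
Let $C'\colon V_c\to V_a$ be the transpose of $C$ with respect to the matching
basis. By exactness no basis vector is single, so $(A,B,C')$ is an exact triangle,
and $C'C$ is the identity on $\Ker A$.

We claim that a triple $(f_a,f_b,f_c)$ commuting with this triangle lies in
$L(d_\sigma)$. Put $\theta:=f_cC-Cf_a$. If $w\in\Ker A$, then $f_aw\in\Ker A$ and
\[
C'\theta w=f_aC'Cw-C'Cf_aw=0.
\]
So $\theta$ maps $\Ker A$ to $\Ker C'=\Img B$. Hence $\theta=B\xi-\xi'A$ for some
$\xi\colon V_a\to V_b$ and $\xi'\colon V_b\to V_c$. The triangular map
$f_a+f_b+f_c+\xi+\xi'$ commutes with $d_\sigma$, which proves the claim.

If $r=-1$, put $(U_0,U_1,U_2):=(V_p,V_{p-1},V_0)$. If $r\ge1$, exactness on the
threads $\alpha_2,\dots,\alpha_r$ gives isomorphisms $V_r\to\dots\to V_1$. We use
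them to identify these spaces, and put $(U_0,U_1,U_2):=(V_1,V_0,V_p)$. In both
cases the long threads give two exact triangles $x$ and $y$ on $U$. By the claim,
a map of degree $0$ commuting with $x$ and $y$ is the diagonal part of a chain map
$Y\to Y$, hence a scalar. So Lemma~\ref{triangles} applies. If all $\dim U_i$ are
even, then so are all $\dim V_v$, and $Y$ is even.

It remains to consider the case where $x_i=y_i=0$ for some $i$. Then the two
corresponding blocks of $d$ vanish. We place each $V_v\otimes e_v\Lambda$ in a
single degree $\nu(v)\in\bbZ_{r+1}$, and we need every nonzero block of $d$ to
raise the degree by $1$.

Let $r\ge1$, and put $\nu(v):=-v$ for $v\in[1,r]$. This takes care of the threads
$\alpha_2,\dots,\alpha_r$, and it gives $\nu(1)=-1$ and $\nu(r)=1$. The six blocks
of the long threads impose the following conditions.
\[
\begin{array}{c|c|c}
\text{components}&\text{blocks of }d&\text{condition}\\ \hline
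x_0,\ y_0&V_1\to V_0,\quad V_0\to V_r&\nu(0)=0\\
x_1,\ y_1&V_0\to V_p,\quad V_0\to V_p&\nu(p)=\nu(0)+1\\
x_2,\ y_2&V_1\to V_p,\quad V_p\to V_r&\nu(p)=0
\end{array}
\]
The blocks in one row vanish, and the conditions in any two rows can be satisfied
together. If $r=-1$, put $\nu(p):=0$. The three conditions are now
\[
\nu(p-1)=1,\qquad\nu(0)=\nu(p-1)+1,\qquad\nu(0)=1,
\]
and again any two of them can be satisfied together.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
Let $\Lambda=\Lambda_0(p,r)$ and $\Lambda'=\Lambda_0(p',r')$ be derived
equivalent. Their Grothendieck groups have ranks $p+1$ and $p'+1$, so $p=p'$. By
symmetry it suffices to show that $r'+1$ divides $r+1$. This is trivial if $r=-1$
or $r'=0$, so assume that $r\ge0$ and $r'\ne0$.

Every oriented cycle in the two quivers passes through $\beta\alpha_1$ or
$\alpha_p\gamma$, and these paths are not relations. A gentle algebra in which no
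oriented cycle consists entirely of relations has finite global dimension. Hence
Proposition~\ref{transfer} provides equivalences $F$ and $G$. Take the modules
$X_\lambda$ over $\Lambda$ from Lemma~\ref{test}, and put
$Y_\lambda:=(FX_\lambda)^{\min}$.

The $Y_\lambda$ have bounded dimension. So only finitely many underlying modules
occur up to isomorphism and, by Lemma~\ref{matrices}(1), only finitely many
similarity classes. As $k$ is infinite, there are $\lambda$ and
$\mu\ne\pm\lambda$ such that $Y:=Y_\lambda$ and $Y_\mu$ are similar. We have
$h(Y,Y_\mu)=h(X_\lambda,X_\mu)=0$. By Lemma~\ref{count}, the differential of $Y$
is exact on every thread, and
\[
\bar h(Y,Y)+\bar h(Y,\Sigma Y)=h(Y,Y)=h(X_\lambda,X_\lambda).
\]
The first summand is positive, because $Y\ne0$. By Lemma~\ref{test}(2), either the
sum is $1$, or it is $2$ and $Y\cong\Sigma Y$, in which case the second summand is
positive too. In both cases $\bar h(Y,Y)=1$.

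By Lemma~\ref{grading}, $Y$ is $(r'+1)$-gradable or even. The same then holds for
$GY$ and, by Lemma~\ref{minimal}, for $(GY)^{\min}\cong X_\lambda$. Now
Lemma~\ref{test}(3) shows that $r'+1$ divides $r+1$.
\end{proof}

Together with the two facts quoted from~\cite{BM} in the introduction, this proves
Theorem~\ref{main}.

\end{document}
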